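\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\srees}{\mathcal R_s}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gt}{gt}
\DeclareMathOperator{\svd}{svd}
\DeclareMathOperator{\lcm}{lcm}

\title[Fermat configurations in every dimension]{Symbolic Powers and Symbolic Rees Algebras\\ of Fermat Configurations in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

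\begin{document}

\begin{abstract}
The Fermat ideal of degree $n\ge3$ in $\mathbf P^N$ defines the codimension two flats that lie on at least three hyperplanes of the Fermat arrangement. We show that each of its symbolic powers is generated by products of variables and binomials $x_i^n-x_j^n$, and that its symbolic Rees algebra is Noetherian for every $N$. Nagel and Seceleanu proved finite generation for $N=2$. We determine the standard Veronese degree, and we bound the degrees of the algebra generators independently of $N$. The bound is sharp for $N\ge6$. In the plane we find the minimal free resolution and the regularity of every symbolic power.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $N\ge2$ and $n\ge1$ and a field $K$ with a primitive $n$-th root of unity. The \emph{Fermat ideal} in $R=K[x_0,\dots,x_N]$ is
\[
I=\bigcap_{i<j<k}(x_i^n-x_j^n,\;x_i^n-x_k^n)\ \cap\ \bigcap_{i<j}(x_i,x_j).
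\]
It defines $n^2\binom{N+1}3+\binom{N+1}2$ linear subspaces of codimension two in $\mathbf P^N$. For $n\ge3$ these are the codimension two flats contained in three or more of the hyperplanes $x_i=\zeta x_j$, where $\zeta^n=1$. For $N=2$ they are the $n^2+3$ points of the planar Fermat configuration.

These ideals are known for the non-containment $I^{(3)}\not\subseteq I^2$, which was found in the plane in \cite{DST,HS} and extended to all $N$ by Malara and Szpond \cite{MS}. Our subject is the \emph{symbolic Rees algebra} $\srees(I)=\bigoplus_{m\ge0}I^{(m)}t^m$. For $N=2$ and $n\ge3$, Nagel and Seceleanu \cite{NS} resolved the ideals $I^{(kn)}$, showed that $I^{(kn)}=(I^{(n)})^k$, and concluded that $\srees(I)$ is Noetherian. They also proved that $\reg I^{(m)}=m(n+1)$ for $m\ge n^2-3n+2$, and suggested that $m\ge n-2$ should suffice. Another proof of finite generation in the plane appears in \cite{DMV}; see also \cite{KN}. Nguyen \cite{Ng1,Ng2} computed the initial degrees of the symbolic powers for $N=2$ and $N=3$. For $N\ge3$ we know of no earlier description of all symbolic powers and no proof of finite generation.

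We prove that $\srees(I)$ is Noetherian for all $N$ and $n$, and for $n\geq3$ we describe all the symbolic powers. The method is to filter an ideal by the number of disjoint pairs of variables that can be identified without killing a polynomial. This is a version of the Gordon filtration of Feigin and Stoyanovsky \cite{FS}, which is normally applied to symmetric polynomials; see \cite{FJMMT}. Jackson, Read and Simon \cite{JRS} used such filtrations for symmetric polynomials with certain low orders of vanishing on the triple diagonals. In our setting every quotient of the filtration can be computed and lifted explicitly, for every order of vanishing from two on.

In section \ref{sec:gens} we show that, for $n\ge3$, the ideal $I^{(m)}$ is generated by the products $\prod x_i^{c_i}\prod(x_i^n-x_j^n)^{d_{ij}}$ that it contains (Theorem \ref{thm:gens}). In section \ref{sec:res} we resolve every symbolic power in the plane and obtain $\reg I^{(m)}=nm+\max(m,n-1)$. Thus the exact threshold for the formula of \cite{NS} is $m\ge n-1$. We also find $\reg I^{(m)}$ for large $m$ in every dimension. Section \ref{sec:noeth} contains the main result, Theorem \ref{thm:noeth}, on finite generation. Section \ref{sec:gt} makes it effective for $n\ge3$. The standard Veronese degree is $n$ for $N\le3$ and $\lcm(3,n)$ for $N\ge4$. The largest degree of a minimal algebra generator is $n$ in the plane. For $N\ge6$ it is $3$, $n+2$ or $3n$, according as $n=3$, $n$ is a larger multiple of $3$, or $3\nmid n$. In particular it can exceed the standard Veronese degree, which bears on a question of Grifo and Seceleanu \cite{GS}. We do not settle finite generation for flats of intermediate codimension, or for the full singular locus of the arrangement; see Remark \ref{rem:open}.

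\section{Generators of symbolic powers of Fermat ideals}\label{sec:gens}

Our induction changes the set of variables and treats the two kinds of flats differently, so we work with a larger family of ideals. For a finite ordered set $V$ let $R_V=K[x_i: i\in V]$, and put
\[
u_i=x_i^n,\qquad [ij]=u_i-u_j,\qquad \Delta_V=\prod_{i<j}[ij],\qquad x_V=\prod_{i\in V}x_i,\qquad S_V=K[u_i:i\in V].
\]
Let $\p_{ijk}=([ij],[ik])$ and $\q_{ij}=(x_i,x_j)$. For integers $a,b$ set
\[
I_V(a,b)=\bigcap_{i<j<k}\p_{ijk}^{\,a}\ \cap\ \bigcap_{i<j}\q_{ij}^{\,b},
\]
where a power with exponent at most $0$ is the unit ideal. We omit $V$ when it is clear. Each $\p_{ijk}$ is a reduced complete intersection of $n^2$ linear spaces, so its powers are unmixed. Hence $I(a,b)$ is defined by orders of vanishing along linear spaces, and $I^{(m)}=I(m,m)$. The polynomial $\Delta$ has order $3$ along the components of $\p_{ijk}$ and order $n$ along $\q_{ij}$.

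The ring $R$ is free over $S$ on the monomials $x^\rho$ with $0\le\rho_i<n$. The ideal $I(a,b)$ is the direct sum of its intersections with the modules $x^\rho S$. For $\phi\in S$, we have $x^\rho\phi\in I(a,b)$ if and only if
\begin{equation}\label{eq:comp}
\phi\in(u_i-u_j,u_i-u_k)^a\quad\text{and}\quad\phi\in(u_i,u_j)^{\ce{(b-\rho_i-\rho_j)/n}}
\end{equation}
for all triples and all pairs of distinct indices.

A \emph{bracket monomial} is a product $\pm\prod x_i^{c_i}\prod_{i<j}[ij]^{d_{ij}}$ with nonnegative exponents; we write $d_{ji}=d_{ij}$. It lies in $I(a,b)$ if and only if
\begin{equation}\label{eq:cone}
d_{ij}+d_{ik}+d_{jk}\ge a\quad\text{and}\quad c_i+c_j+nd_{ij}\ge b
\end{equation}
for all triples and all pairs.

A \emph{matching} $M$ is a set of disjoint two-element subsets of $V$, called edges. We always denote by $U$ the set of unmatched indices. Let $\bar R_M$ and $\bar S_M$ be the quotients of $R$ and $S$ by the brackets $[e]$, $e\in M$. Then $\bar S_M$ is a polynomial ring in the $u_l$, $l\in U$, and one variable $y_e$ for each edge, and $\bar R_M$ is free over it on the $x^\rho$. A polynomial \emph{vanishes on $M$} if its image in $\bar R_M$ is zero.

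\subsection{The first power}
The generators of $I(1,0)$ go back to Li and Li \cite{LL}, and those of $I(1,1)$ are given in \cite{MS}. We include a proof valid over our field. It follows the leading coefficient method of \cite{MOY}.

\begin{lem}\label{lem:LL}
Let $V=\{1,\dots,\nu\}$ and $j_1,\dots,j_\nu\ge0$. Let $T\subseteq S$ be the ideal of polynomials that vanish when any three of the $u_i$ are equal and that, for each $t$, vanish on all matchings in $\{1,\dots,t\}$ with more than $j_t$ edges. Then $T$ is generated by the products $\Delta_A\Delta_B$, where $V=A\sqcup B$ and, for each $t$, one of $A,B$ has at most $j_t$ elements in $\{1,\dots,t\}$.
\end{lem}

\begin{proof}
These products lie in $T$, because every triple, and every matching in question, contains a pair inside $A$ or inside $B$. For the converse we use induction on $\nu$, the case $\nu=1$ being trivial, and then on the degree $d$ in $u_\nu$ of a nonzero $\phi\in T$.

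The leading coefficient $\theta$ of $\phi$ lies in the corresponding ideal in $\nu-1$ variables. Choose a matching $M$ in $\{1,\dots,\nu-1\}$ on which $\theta$ does not vanish, with the largest possible number $k$ of edges. The image of $\phi$ in $\bar S_M$ is nonzero of degree $d$ in $u_\nu$, so $k\le j_\nu$. It has the $k$ roots $y_e$. If $k=j_\nu$, it also has the roots $u_l$ for the $\nu-1-2k$ unmatched indices $l<\nu$. Thus $d\ge k$, and $d\ge\nu-1-k$ if $k=j_\nu$.

Apply the inductive hypothesis with $j_{\nu-1}$ replaced by $\min(j_{\nu-1},k)$. It expresses $\theta$ as a combination of permitted products $\Delta_A\Delta_B$ in $\nu-1$ variables with $|B|\le k$. If $|B|<j_\nu$, add $\nu$ to $B$. Otherwise $|B|=k=j_\nu$, and we add $\nu$ to $A$. In both cases we get a permitted product of degree at most $d$ in $u_\nu$ with leading coefficient $\pm\Delta_A\Delta_B$. Subtracting suitable multiples of these from $\phi$ lowers $d$.
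\end{proof}

\begin{lem}\label{lem:first}
The ideal $I_V(1,0)$ is generated by the products $\Delta_A\Delta_B$, and $I_V(1,1)$ by the products $x_B\Delta_A\Delta_B$, where $V=A\sqcup B$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:comp} and Lemma \ref{lem:LL} with all $j_t=\nu$. The products in the second claim satisfy \eqref{eq:cone}. Conversely, let $x^\rho\phi\in I(1,1)$, and number the variables so that $Z=\{i:\rho_i=0\}$ is an initial segment. Let $W\subseteq S[w]$ be the ideal of polynomials that vanish when three of the $u_i$ are equal, and when $w=u_i=u_j$ for distinct $i,j\in Z$. By \eqref{eq:comp}, $W$ contains $\phi(u_1-w,\dots,u_\nu-w)$.

We claim that $W$ is generated by its elements $\Delta_A\Delta_B\prod_{i\in B\cap Z}(w-u_i)$. Let $\Phi\in W$ have degree $d$ in $w$. On a matching in $Z$ with more than $d$ edges, $\Phi$ acquires more than $d$ roots and so vanishes. By Lemma \ref{lem:LL}, its leading coefficient is a combination of products $\Delta_A\Delta_B$ with $|B\cap Z|\le d$. So we can lower $d$, which proves the claim.

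Setting $w=0$ shows that $\phi$ is a combination of the products $\Delta_A\Delta_B\prod_{i\in B\cap Z}u_i$. Finally, $x_B$ divides $x^\rho\prod_{i\in B\cap Z}u_i$.
\end{proof}

\subsection{The filtration by matchings}
In this subsection we assume that $n\ne2$, $a\ge2$ and $b\le a$. A negative $b$ can be replaced by $0$ without changing any of the ideals below, so we also assume $b\geq0$.

\begin{defn}\label{def:blocks}
Let $M$ be a matching. Call an index \emph{negative} if it is the larger element of an edge of $M$, and \emph{positive} otherwise. We define the following.
\begin{itemize}
\item $\Lambda_M^{(a)}=\prod[ij]^{d_{ij}}$, the product over the pairs that neither belong to $M$ nor lie in $U$. Here $d_{ij}=\ce{a/2}$ if $i$ and $j$ have the same sign, and $d_{ij}=\fl{a/2}$ otherwise.
\item $\lambda_M=\prod_{e\in M,\,l\in U}(y_e-u_l)\prod_{\{e,e'\}\subseteq M}(y_e-y_{e'})^2\in\bar S_M$.
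\item $\q_M=\prod_{e\in M}\q_e$.
\item For $n\ge3$, a \emph{test monomial} is any minimal monomial generator of $\q_M^b$. For $n=1$, the only test monomial is $\prod x_i^{\fl{b/2}}x_{i'}^{\ce{b/2}}$, the product over the edges $\{i<i'\}$.
\end{itemize}
\end{defn}

In both cases the test monomials generate $\q_M^b\bar R_M$. The two ends of an edge have opposite signs, so
\begin{equation}\label{eq:row}
d_{ik}+d_{i'k}=a\qquad\text{for }\{i,i'\}\in M\text{ and }k\ne i,i'.
\end{equation}
In particular, $\Lambda_M^{(a)}$ maps to $\pm\lambda_M^a$ in $\bar S_M$.

\begin{lem}\label{lem:lift}
If $\mu$ is a test monomial and $\psi\in I_U(a-3,b-n)$, then $\Lambda_M^{(a)}\Delta_U\,\mu\,\psi$ lies in $I_V(a,b)$. It is divisible by every bracket $[ij]$ with $\{i,j\}\notin M$.
\end{lem}

\begin{proof}
The divisibility holds because $\fl{a/2}\ge1$. Along $\p_{ijk}$ or $\q_{ij}$ with all indices in $U$, the factor $\Delta_U\psi$ has the required order.

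Consider any other triple. If it contains an edge of $M$, we use \eqref{eq:row}. If two of its indices lie in $U$, the order is at least $2\fl{a/2}+1\ge a$. Otherwise the order is at least $3\fl{a/2}\ge a$.

Along $\q_e$ with $e\in M$, the monomial $\mu$ has order $b$. It remains to treat the pairs $\{i,j\}$ whose bracket occurs in $\Lambda_M^{(a)}$. If $n\ge3$, the order along $\q_{ij}$ is at least $3\fl{a/2}\ge a\ge b$. Let $n=1$. If $i$ and $j$ are both matched, the order is at least $2\fl{b/2}+1$. If $j\in U$, it is at least $\fl{b/2}+\ce{a/2}$ for positive $i$, and at least $\ce{b/2}+\fl{a/2}$ for negative $i$. All three numbers are at least $b$.
\end{proof}

Let $F_j$ be the ideal of elements of $I_V(a,b)$ that vanish on all matchings with $j+1$ edges. Thus $0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_{\fl{|V|/2}}=I_V(a,b)$. Put
\[
Q_M=\lambda_M^a\,\Delta_U\,\q_M^b\,I_U(a-3,b-n)\,\bar R_M .
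\]
We call a subset of $I_V(a,b)$ \emph{adapted to $M$} if its elements are divisible by all $[ij]$ with $\{i,j\}\notin M$ and their images in $\bar R_M$ generate $Q_M$. The elements in Lemma \ref{lem:lift} form such a set.

\begin{prop}\label{prop:filt}
The quotient maps induce isomorphisms $F_j/F_{j-1}\cong\bigoplus_{|M|=j}Q_M$. If one adapted set is chosen for each matching, including the empty one, then their union generates $I_V(a,b)$.
\end{prop}

\begin{proof}
The kernel of $F_j\to\bigoplus_{|M|=j}\bar R_M$ is $F_{j-1}$. An element of a set adapted to $M$ vanishes on every matching not contained in $M$. For $|M|=j$ it therefore lies in $F_j$ and maps into the summand $\bar R_M$. So the image of $F_j$ contains $\bigoplus Q_M$. Both claims follow once we show that $F_j$ maps into $Q_M$ whenever $|M|=j$.

It suffices to consider an element $x^\rho\phi\in F_j$ with $\phi\in S$. For $e=\{i,i'\}\in M$ put $k_e=\max(0,\ce{(b-\rho_i-\rho_{i'})/n})$. By \eqref{eq:comp}, the single substitution $u_i=u_{i'}=y_e$ makes $\phi$ divisible by
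\[
y_e^{k_e}\prod_{k\notin e}(y_e-u_k)^a .
\]
Hence the image $\bar\phi$ of $\phi$ in $\bar S_M$ is divisible by $y_e^{k_e}$, by $(y_e-u_l)^a$ for $l\in U$, and by $(y_e-y_{e'})^{2a}$ for $e'\ne e$. It is also divisible by $u_l-u_{l'}$ for distinct $l,l'\in U$, since adding $\{l,l'\}$ to $M$ gives a matching with $j+1$ edges. Therefore
\[
\bar\phi=\lambda_M^a\,\Delta_U\,\Big(\prod_{e\in M}y_e^{k_e}\Big)\,\psi\qquad\text{for some }\psi\in\bar S_M .
\]
The polynomial $\bar\phi$ still satisfies those conditions \eqref{eq:comp} whose indices all lie in $U$. Along the corresponding subspaces $\lambda_M$ and the $y_e$ have order $0$, while $\Delta_U$ has order $3$ for a triple and order $1$ for a pair. So each coefficient of $\psi$, as a polynomial in the $y_e$, satisfies \eqref{eq:comp} on $U$ with $(a-3,b-n)$ in place of $(a,b)$. This means that $\psi\prod_{l\in U}x_l^{\rho_l}\in I_U(a-3,b-n)\bar R_M$. Since $x_i^{\rho_i}x_{i'}^{\rho_{i'}}y_e^{k_e}\in\q_e^b\bar R_M$, we conclude that $x^\rho\bar\phi\in Q_M$.
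\end{proof}

We can now describe all symbolic powers.

\begin{thm}\label{thm:gens}
Suppose that $n\ge3$ and $b\le a$, or that $n=1$ and $a,b$ are arbitrary. Then $I_V(a,b)$ is generated by the bracket monomials satisfying \eqref{eq:cone}. In particular, for $n\ne2$ every symbolic power of a Fermat ideal is generated by bracket monomials.
\end{thm}

\begin{proof}
We replace negative parameters by $0$ and use induction on $a+b$, for all $V$ at once. Suppose first that $b\le a$. The case $a=0$ is trivial, and $a=1$ is Lemma \ref{lem:first}. For $a\ge2$, the inductive hypothesis applies to the ideals $I_U(a-3,b-n)$, and we conclude by Lemma \ref{lem:lift} and Proposition \ref{prop:filt}.

It remains to treat $n=1$ and $b>a$. Let $G\in I_V(a,b)$ and $i\in V$. Setting $x_i=0$ turns $G$ into $\psi_i\prod_{j\ne i}x_j^b$ with $\psi_i\in I_{V\setminus\{i\}}(a,0)$. The polynomial
\[
G_i=\psi_i\prod_{j\ne i}x_j^{\ce{b/2}}(x_j-x_i)^{\fl{b/2}}
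\]
agrees with $G$ modulo $x_i$ and is divisible by $x_j$ for all $j\neq i$. By induction, $\psi_i$ is a combination of bracket monomials in $I_{V\setminus\{i\}}(a,0)$. Since $2\ce{b/2}\ge b$ and $2\fl{b/2}\ge a$, it follows that $G_i$ is a combination of bracket monomials in $I_V(a,b)$. Finally $G-\sum_iG_i$ is divisible by $x_V$, and the quotient lies in $I_V(a,b-2)$, to which the inductive hypothesis applies.
\end{proof}

Let $\alpha(J)$ denote the least degree of a nonzero form in $J$.

\begin{cor}\label{cor:alpha}
Let $n\ge3$, $m\geq1$ and $s=|V|\ne2$, and set $\epsilon_s(m)=\alpha(I_V(m,m))-\frac n3\binom s2m$. Then $\epsilon_s(m)\ge0$. Moreover, $\epsilon_3(m)\ge1$ for $m\le2$, and $\epsilon_s(m)>0$ if $s\ge5$ and $3\nmid m$. The Waldschmidt constant $\lim\alpha(I^{(m)})/m$ equals $nN(N+1)/6$.
\end{cor}

\begin{proof}
We may assume $s\ge3$. Summing the first inequalities in \eqref{eq:cone} gives $\sum d_{ij}\ge\binom s2m/3$, so $\epsilon_s(m)\ge0$. If $\epsilon_s(m)=0$, then some bracket monomial in $I_V(m,m)$ has all $c_i=0$ and has equality for every triple. Since all $c_i$ are zero, all $d_{ij}$ are positive, so $m\ge3$. The equalities for the triples in a four-element set give $d_{ij}=d_{kl}$ for disjoint pairs. For $s\ge5$ this makes all $d_{ij}$ equal, so $3\mid m$. The last claim follows because $\Delta\in I^{(3)}$.
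\end{proof}

\section{Resolutions and regularity of symbolic powers}\label{sec:res}

Throughout this section $n\ge3$. For an edge $e=\{i,i'\}$ put $P=K[x_i,x_{i'}]$, and let $\m_e$ be the homogeneous maximal ideal of $P/([e])$. The minimal free resolution of $\m_e^b$ over $P$ is
\begin{equation}\label{eq:edge}
\begin{aligned}
&0\to P(-b-1)^b\oplus P(-n)\to P(-b)^{b+1}&&\text{if }0\le b<n,\\
&0\to P(-b-1)^n\to P(-b)^n&&\text{if }b\ge n.
\end{aligned}
\end{equation}
The first is the mapping cone for $\q_e^b/([e])$. The second holds because $P/([e])$ is Cohen--Macaulay of dimension one, multiplicity $n$ and regularity $n-1$. Thus $\reg\m_e^b=\max(b,n-1)$. Since $\lambda_M^a\Delta_U$ is a nonzerodivisor on $\bar R_M$, we have
\begin{equation}\label{eq:tensor}
Q_M\cong\Big(\bigotimes_{e\in M}\m_e^b\otimes I_U(a-3,b-n)\Big)\big(-\deg(\lambda_M^a\Delta_U)\big),
\end{equation}
with tensor products over $K$.

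\subsection{Resolutions in the plane}
For $N=2$ we write $x,y,z$ for the variables and put $f=y^n-z^n$, $g=z^n-x^n$, $h=x^n-y^n$. The cases $r=0$ and $m=n-1$ of the next theorem are in \cite{NS}.

\begin{thm}\label{thm:res}
Let $N=2$ and $m\geq1$. Write $m=qn+r$ with $0\le r<n$, and put $a=m-3q$. The minimal free resolution of $I^{(m)}(nm)$ is
\[
0\to P_1\oplus\bigoplus_{j=1}^qR(-r-nj-1)^{3n}\to P_0\oplus\bigoplus_{j=1}^qR(-r-nj)^{3n}\to I^{(m)}(nm)\to0,
\]
where
\[
\begin{array}{lll}
P_0=R^{a+1},&P_1=R(-n)^a&\text{if }r=0,\\[2pt]
P_0=R(-1)^3,&P_1=R(-n)\oplus R(-3)&\text{if }r=a=1,\\[2pt]
P_0=R^{a-2}\oplus R(-r)^{3r+3},\quad&P_1=R(-n)^a\oplus R(-r-1)^{3r}\quad&\text{otherwise.}
\end{array}
\]
\end{thm}

\begin{proof}
For $a'\ge2$ and $b\le a'$, Proposition \ref{prop:filt} and \eqref{eq:tensor} give an exact sequence
\begin{equation}\label{eq:ses}
0\to I(a'-3,b-n)(na'-3n)\xrightarrow{\ fgh\ }I(a',b)(na')\to\bigoplus_e\m_e^b\otimes K[x_l]\to0,
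\end{equation}
where $e$ runs over the three edges and $l$ is the index outside $e$.

We first show that $0\to P_1\to P_0$ is the minimal resolution of $I(a,r)(na)$. Note that $r\le a$. If $r=0$, the ideal is $(f,g)^a$. If $r=a=1$, it is $(xf,yg,zh)$, whose Hilbert--Burch matrix has columns $(yz,xz,xy)$ and $(x^{n-1},y^{n-1},z^{n-1})$. In the other cases we apply the horseshoe lemma to \eqref{eq:ses} and \eqref{eq:edge}, with $(a',b)=(a,r)$. If $a\ge3$, the left term is a shift of $(f,g)^{a-3}$ generated in degree $0$, so the resulting resolution is minimal and has the stated form. If $a=2$, the left term is $R(-n)$, and its generator maps to $f\cdot gh\in(y,z)^rgh$. This is a combination of the lifts from Lemma \ref{lem:lift} of the $3r+3$ minimal generators of the right term. Hence exactly one copy of $R(-n)$ cancels, which gives the stated form again.

Now apply \eqref{eq:ses} with $(a',b)=(a+3j,r+nj)$ for $j=1,\dots,q$ in turn. The right term has $3n$ generators of degree $b$ and $3n$ relations of degree $b+1$. The left term is generated in degrees at most $b-n$. So the horseshoe resolution is minimal at each step. The last step gives $(a',b)=(m,m)$.
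\end{proof}

\subsection{Regularity}
Reading off the largest shift in Theorem \ref{thm:res} gives the following.

\begin{cor}\label{cor:reg}
For $N=2$ and all $m\ge1$ we have $\reg I^{(m)}=nm+\max(m,n-1)$. In particular, $\reg I^{(m)}=m(n+1)$ if and only if $m\ge n-1$.
\end{cor}

\begin{rem}
The range $m\ge n-2$ suggested in \cite[Remark 3.11]{NS} is therefore correct except at $m=n-2$, where the regularity is larger by one.
\end{rem}

The linear formula extends to every dimension.

\begin{thm}\label{thm:reg}
For all $N\ge2$ and $m\gg0$,
\[
\reg I^{(m)}=m\big(n\fl{N^2/4}+\ce{N/2}\big).
\]
The formula holds for every $m\ge n$ with $m\not\equiv1\pmod3$.
\end{thm}

\begin{proof}
Put $\delta_s=\fl{(s-1)^2/4}$, so that $\binom s2=2\delta_s+\fl{s/2}$. For a matching in a set of $\nu$ indices with $|U|=s$ we have $\deg\lambda_M=n(\delta_\nu-\delta_s)$. Take $\nu=N+1$, $a=b=m\ge2$, and $M$ of maximal size. Then $Q_M$ is a nonzero quotient of $I^{(m)}$ generated in degree $m(n\delta_\nu+\fl{\nu/2})$. This proves the lower bound.

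For the upper bound, we claim that there is a constant $C\ge n$ such that
\begin{equation}\label{eq:regbound}
\reg I_V(a,b)\le na\delta_\nu+\fl{\nu/2}\max(b,C)
\end{equation}
whenever $\nu=|V|\le N+1$, $a\ge0$ and $b\le a$. This is trivial for $a=0$ and for $\nu\le1$. We choose $C$ so that it holds for the finitely many ideals with $a=1$. Let $a\ge2$. By Proposition \ref{prop:filt} and \eqref{eq:tensor}, it suffices to show, for $s=|U|$, that
\[
n\tbinom s2+\reg I_U(a-3,b-n)\le na\delta_s+\fl{s/2}\max(b,C).
\]
For $s\le1$ both sides are zero. For $s=2$ the left side is $\max(b,n)$. For $s\ge3$ and $a=2$ it is $2n\delta_s+n\fl{s/2}$. For $s\ge3$ and $a\ge3$ we use induction on $a$ and the inequality $\binom s2\le3\delta_s$. This proves \eqref{eq:regbound}, and hence the formula for $m\ge C$. If $a\not\equiv1\pmod3$, the induction never reaches $a=1$, and we may take $C=n$.
\end{proof}

\section{Symbolic Rees algebras of Fermat ideals are Noetherian in every dimension}\label{sec:noeth}

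We prove finite generation for the whole two-parameter family. This also covers $n=2$, to which Theorem \ref{thm:gens} does not apply.

\begin{thm}\label{thm:noeth}
For all $N\ge2$ and $n\ge1$, the algebra $\mathcal B=\bigoplus_{a,b\ge0}I(a,b)\,t_1^at_2^b$ is finitely generated over $K$. In particular, the symbolic Rees algebra $\srees(I)$ is Noetherian.
\end{thm}

\begin{proof}
Suppose first that $n=1$. The nonnegative integer solutions $(c_i,d_{ij},a,b)$ of \eqref{eq:cone} form a finitely generated monoid, by Gordan's lemma. By Theorem \ref{thm:gens}, $\mathcal B$ is a homomorphic image of the algebra of this monoid.

For general $n$, let $J(a,c)\subseteq S$ be the ideal $I(a,c)$ for the exponent $1$, written in the variables $u_i$. By \eqref{eq:comp}, $I(a,b)\cap S=J(a,\ce{b/n})$. So
\[
\mathcal B'=\bigoplus_{a,c\ge0}J(a,c)\,t_1^at_2^{nc}
\]
is a subalgebra of $\mathcal B$, and it is finitely generated by the first case. If $x^\rho\phi\in I(a,b)$ with $\phi\in S$, then its multiple $x_V^n\phi$ lies in $J(a,\ce{b/n})$. Therefore
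\[
\mathcal B\subseteq\sum_\rho\sum_{k=0}^{n-1}x_V^{-n}\,x^\rho\,t_2^{-k}\,\mathcal B'.
\]
Thus $\mathcal B$ is a submodule of a finite $\mathcal B'$-module, and so it is a finitely generated algebra. Finally, $\srees(I)$ is the degree zero part of $\mathcal B$ for the grading by $a-b$. It is a direct summand of a Noetherian ring, and hence Noetherian.
\end{proof}

\begin{rem}
The same argument applies to the part $b=0$ of $\mathcal B$, which is $\srees(I(1,0))$. For $n=1$ this is the symbolic Rees algebra of the ideal of Li and Li that defines the locus where three coordinates are equal.
\end{rem}

\begin{rem}\label{rem:open}
There is a Fermat configuration in each codimension $c$. It consists of the flats on which $c+1$ of the $u_i$ are equal and those on which $c$ of the $x_i$ vanish. The reduction to $n=1$ in the proof above works without change for every $c$. For $c=N$ and $n=1$, the bigraded algebra is the part lying over a finitely generated monoid of degrees in the Cox ring of the blow-up of $\mathbf P^N$ at $N+2$ general points. Over $\mathbb C$ this Cox ring is finitely generated \cite{CT}, so the case $c=N$ follows. We have not been able to decide finite generation for $3\le c<N$. Nor have we decided it, for $N\ge3$, for the full singular locus studied in \cite{DS}, which also contains the flats lying on exactly two hyperplanes.
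\end{rem}

\section{Generation type and standard Veronese degree of Fermat ideals}\label{sec:gt}

In this section $n\ge3$. As in \cite{GS}, the \emph{generation type} $\gt(I)$ is the largest $t$-degree of a minimal generator of the $R$-algebra $\srees(I)$. The \emph{standard Veronese degree} $\svd(I)$ is the least $\ell\geq1$ with $I^{(k\ell)}=(I^{(\ell)})^k$ for all $k$.

\subsection{Products of symbolic powers}
Call a pair $(a,b)$ \emph{admissible} if $a\ge0$ and $b\le a$.

\begin{lem}\label{lem:ext}
If $(a,b)$ is admissible, then the image of $I_V(a,b)$ in $\bar R_M$ contains $\lambda_M^a\,\q_M^b\,I_U(a,b)$.
\end{lem}

\begin{proof}
Let $\mu$ be a minimal monomial generator of $\q_M^b$, and let $\psi$ be a generator of $I_U(a,b)$. The case $a=0$ is trivial. If $a=1$, take $\psi$ as in Lemma \ref{lem:first}, and add one end of each edge to $A$ and the other to $B$. When $b=1$, we add to $B$ the end whose variable divides $\mu$. The resulting generator of $I_V(1,b)$ maps to $\pm\lambda_M\mu\psi$.

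If $a\ge2$, then by Proposition \ref{prop:filt} we may take $\psi=\Lambda_{M'}^{(a)}\Delta_{U'}\mu'\psi'$ as in Lemma \ref{lem:lift}, formed in $R_U$ from a matching $M'$ in $U$ with unmatched set $U'$. The element $\Lambda_{M\cup M'}^{(a)}\Delta_{U'}\mu\mu'\psi'$ lies in $I_V(a,b)$ by the same lemma. By \eqref{eq:row} it maps to $\pm\lambda_M^a\mu\psi$.
\end{proof}

Say that two admissible pairs $(a,b)$ and $(a',b')$ are \emph{additive} if
\[
I_V(a,b)\,I_V(a',b')=I_V(a+a',b+b')\quad\text{for all }V\subseteq\{0,\dots,N\}.
\]
This is clearly the case if $(a',b')=(0,0)$, or if $a'=0$ and $b,b'\le0$.

\begin{lem}\label{lem:step}
Let $(a,b)$ and $(a',b')$ be admissible, with $a'\ge3$ and $bb'\ge0$. If $(a,b)$ and $(a'-3,b'-n)$ are additive, then so are $(a,b)$ and $(a',b')$.
\end{lem}

\begin{proof}
Fix a matching $M$. Multiply the elements of $I_V(a,b)$ provided by Lemma \ref{lem:ext} by the elements of $I_V(a',b')$ provided by Lemma \ref{lem:lift}. The products are divisible by all brackets outside $M$, and their images generate
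\[
\lambda_M^{a+a'}\Delta_U\,\q_M^b\q_M^{b'}\,I_U(a,b)\,I_U(a'-3,b'-n)\,\bar R_M .
\]
We have $\q_M^b\q_M^{b'}=\q_M^{b+b'}$ because $bb'\ge0$. By hypothesis, then, this is the module $Q_M$ for the pair $(a+a',b+b')$. So the products form an adapted set, and Proposition \ref{prop:filt} applies.
\end{proof}

\begin{prop}\label{prop:prod}
Let $m,m'\ge1$ with $n\mid m'$. Then $I^{(m+m')}=I^{(m)}I^{(m')}$ in each of the following cases:
\begin{enumerate}
\item $n=3$;
\item $3\mid m$;
\item $m\ge3\ce{m/n}$, and either $3\mid m'$ or $N\le3$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the pairs $(m,m)$ and $(m',m')$. Applying Lemma \ref{lem:step} $m'/n$ times replaces the second pair by $(a',0)$, where $a'=m'-3m'/n$. In case (1) we have $a'=0$ and are done. Otherwise we apply the lemma to the first pair; the sign condition holds because the second pair is now $(a',0)$. In case (2) we reach $(0,b)$ with $b\le0$ and are done.

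In case (3), after $\ce{m/n}$ steps we reach an admissible pair $(a,b)$ with $b\le0$. If $3\mid m'$, then $3\mid a'$, and further steps reduce $a'$ to $0$. If $N\le3$, then $|V|\le4$. In that case $I_V(1,0)$ is the unit ideal or a reduced complete intersection; for $|V|=4$ it is $([01][23],[02][13])$. So $I_V(a,0)=I_V(1,0)^a$ for all $a\geq0$, and the pairs are additive.
\end{proof}

\begin{prop}\label{prop:plane}
If $N=2$, then $\gt(I)\le n$.
\end{prop}

\begin{proof}
Let $\mathcal S_m\subseteq I^{(m)}$ be the degree $m$ part of the subalgebra generated in degrees at most $n$. Note that $\Delta(f,g)^{k-3}\subseteq I^{(k)}$ for $3\le k\le n$. Put $(a,b)=(m-3p,m-np)$. We show that $\Delta^pI(a,b)\subseteq\mathcal S_m$ by descending induction on $p$, starting from the least $p\geq0$ for which $b\le0$ or $a\le1$.

There are three possible starting cases. If $b\le0\le a$, then $m$ is a sum of $p$ integers between $3$ and $n$, so $\Delta^p(f,g)^a\subseteq\mathcal S_m$. If $a=-1$, then $\Delta^p\in I^{(2)}(I^{(3)})^{p-1}$. If $a=b=1$, then $\Delta^pI\subseteq(I^{(3)})^pI$.

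Now let $a\ge2$ and $b\ge1$. The inductive hypothesis handles the empty matching. By symmetry, it suffices to find a set adapted to the edge with bracket $f$ whose product with $\Delta^p$ lies in $\mathcal S_m$. Since $a-b=p(n-3)$, we have $\Delta^p(f,g)^{a-b}\subseteq(I^{(n)})^p$. The elements
\[
(yg)^j(zh)^{b-j}g^{a-b}\in I^b(f,g)^{a-b},\qquad0\le j\le b,
\]
have the right images modulo $f$. We make them divisible by $gh$, changing those images at most by a sign. If $b=1$, then $a>b$, and we replace $g^{a-b}$ by $h^{a-b}$ when $j=1$. If $b\ge2$, we replace two of the factors $yg$, $zh$ by the corresponding element $y^2gh$, $yzgh$ or $z^2gh$ of $I^{(2)}$.
\end{proof}

\subsection{Lower bounds}
Let $2\le N'<N$ and localize $R$ at $(x_0,\dots,x_{N'})$. Every $\p_{ijk}$ or $\q_{ij}$ with an index above $N'$ becomes the unit ideal. So $I^{(m)}$ localizes to the $m$-th symbolic power of the Fermat ideal in $\mathbf P^{N'}$ over the field $K(x_{N'+1},\dots,x_N)$. Homogeneous ideals are determined by their localizations at the origin. Hence any identity between sums of products of symbolic powers passes from $N$ to $N'$, and it suffices to prove each lower bound in the smallest dimension for which we claim it.

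All the lower bounds involving $n$ come from one valuation. Let $M=\{\{0,1\}\}$, $U=\{2,\dots,N\}$ and $s=N-1$, and assume $s\ne2$. Let $v$ be the monomial valuation in the coordinates $x_0,x_1-x_0,x_2,\dots,x_N$ that gives $x_1-x_0$ the weight $ns+\frac12$ and the others the weight $1$. For a bracket monomial $\gamma$ we have $v(\gamma)=\deg\gamma+(ns-\frac12)d_{01}$. Put
\[
\kappa=ns+1+\tfrac n3\tbinom s2,\qquad\omega(m)=\min\{v(G):0\neq G\in I^{(m)}\}-\kappa m .
\]

\begin{lem}\label{lem:val}
For all $m\geq1$ we have $\omega(m)\ge\epsilon_s(m)-\frac12\fl{m/n}$. Moreover, $\omega(m)=-\frac12\fl{m/n}$ if $(s,m)=(1,n)$, and also if $n\ge4$ and $(s,m)$ is $(3,n+2)$ or $(5,3n)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:gens}, the minimum is attained at a bracket monomial $\gamma\in I^{(m)}$. Let $p=d_{01}$. By \eqref{eq:cone}, we have $c_0+c_1+np\ge\max(m,np)$, and $d_{0l}+d_{1l}\ge m-p$ for $l\in U$. The part of $\gamma$ that involves only indices in $U$ lies in $I_U(m,m)$. Hence
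\[
v(\gamma)\ge nsm+\alpha(I_U(m,m))+\max(m,np)-\tfrac p2 .
\]
The expression $\max(m,np)-\frac p2$ is smallest at $p=\fl{m/n}$, which gives the inequality. For the three special cases take, respectively,
\[
\Delta_V[02]^{n-3},\qquad\Delta_V\Lambda_M^{(n-1)}\Delta_U\,x_0^2\,[23]^{n-4},\qquad\Delta_V^3\Lambda_M^{(3n-9)}\Delta_U^{n-3}.
\]
These lie in $I^{(m)}$, the first by \eqref{eq:cone} and the others by Lemma \ref{lem:lift}. Each has $p=\fl{m/n}$, $c_0+c_1=m-np$ and $d_{0l}+d_{1l}=m-p$, and its part in $U$ has degree $\frac n3\binom s2m$. So its value is $\kappa m-\frac p2$.
\end{proof}

\begin{thm}\label{thm:gt}
Let $n\ge3$.
\begin{enumerate}
\item The equality $I^{(k\ell)}=(I^{(\ell)})^k$ holds for all $k$ if and only if $n\mid\ell$ and, when $N\ge4$, also $3\mid\ell$. Thus $\svd(I)=n$ for $N\le3$, and $\svd(I)=\lcm(3,n)$ for $N\ge4$.
\item If $N=2$, then $\gt(I)=n$.
\item For every $N$,
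\[
\gt(I)\le\begin{cases}3&\text{if }n=3,\\ n+2&\text{if }3\mid n\text{ and }n\ge6,\\ 3n&\text{if }3\nmid n.\end{cases}
\]
Equality holds for $N\ge2$, $N\ge4$ and $N\ge6$, respectively.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Sufficiency follows from Proposition \ref{prop:prod} with $m'=\ell$ and $m=k\ell$. Conversely, suppose that the equality holds for all $k$. To see that $n\mid\ell$ we may assume $N=2$. Then $(I^{(n)})^\ell\subseteq I^{(n\ell)}=(I^{(\ell)})^n$ gives
\[
-\tfrac\ell2=\ell\,\omega(n)\ge n\,\omega(\ell)\ge-\tfrac n2\fl{\ell/n},
\]
so $n\mid\ell$. If $N\ge4$, then $\Delta^\ell\in I^{(3\ell)}=(I^{(\ell)})^3$ forces $\epsilon_{N+1}(\ell)=0$. By Corollary \ref{cor:alpha}, $3\mid\ell$.

(2) and (3). The upper bound in the plane is Proposition \ref{prop:plane}. For $n=3$ we use Proposition \ref{prop:prod}(1) with $m'=3$. If $3\mid n$ and $n\ge6$, then $m\ge3\ce{m/n}$ for every $m\ge3$, so $I^{(m+n)}=I^{(m)}I^{(n)}$ by Proposition \ref{prop:prod}(3). If $3\nmid n$, then every integer above $3n$ can be written as $m+m'$ with $m'\in\{n,2n,3n\}$ and $m$ a positive multiple of $3$, and Proposition \ref{prop:prod}(2) applies.

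For the lower bounds, note that $\srees(I)$ needs a generator of degree $m$ if $\omega(m_1)+\omega(m_2)>\omega(m)$ whenever $m=m_1+m_2$ with $m_1\ge m_2\ge1$. We check this with Lemma \ref{lem:val} and Corollary \ref{cor:alpha}.
\begin{itemize}
\item Let $N=2$ and $m=n$. Then $\omega(m_1)+\omega(m_2)\ge0>-\frac12$.
\item Let $N=4$, $n\geq4$ and $m=n+2$. If $m_1<n$, the sum is at least $0$. Otherwise $m_2\le2$, so $\epsilon_3(m_2)\ge1$ and the sum is at least $\frac12$. In both cases it exceeds $\omega(m)=-\frac12$.
\item Let $N=6$, $3\nmid n$ and $m=3n$. If $n\nmid m_1$, the sum is at least $-1$. Otherwise $m_1=2n$, so $\epsilon_5(m_1)>0$. In both cases the sum exceeds $\omega(m)=-\frac32$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
Grifo and Seceleanu \cite[Question 3.11]{GS} ask whether the standard Veronese degree bounds the generation type, and the question is listed as open in \cite{Ng3}. For radical ideals in general the answer is negative. By Theorem \ref{thm:gt}, the Fermat ideal with $N=4$ and $n=6$ has $\svd(I)=6$ and $\gt(I)=8$. This example does not decide the question for monomial ideals.
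\end{rem}

\end{document}
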